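# Breaking the factor 3 for min-max generalization of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Eppstein, Goodrich and Lueker studied how to partition weighted data into groups of weight at least $k$ while minimizing the heaviest group. In their zip-code problem, the groups are connected subgraphs. The best known ratio for this problem is 3, due to Berman and Raskhodnikova. We give a $17/6$-approximation for all graphs. The main tool is a new decomposition of vertex-weighted graphs, which also improves the ratio for min-max balanced connected partition from 3 to $5/2$. We also raise the three $4/3$ hardness bounds of Du et al., for planar graphs, rectangles and unary bin covering, to 2.

## 1. Previous and new results

In **Min-Max Graph Partition** we are given a graph $G=(V,E)$ with nonnegative integer vertex weights $w$ and an integer $k>0$. A partition of $V$ is feasible if every part is connected and has weight at least $k$. Its cost is the largest weight of a part, and OPT is the minimum cost.

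Du, Eppstein, Goodrich and Lueker [3] introduced three problems of this kind:

- the **zip-code problem**, in which $G$ is planar;
- **Min-Max Bin Covering**, in which $G$ is complete;
- **rectangular generalization**, in which a multiset of points in the plane is grouped by a partition into axis-parallel rectangles.

They obtained ratio 4 for 3-connected planar graphs, 3 for 4-connected planar graphs, $2+\varepsilon$ for bin covering, and 5 for rectangles. They ruled out ratios below $4/3$ for planar graphs, for rectangles, and for bin covering with unary input. For bin covering with binary input they ruled out ratios below 2.

Berman and Raskhodnikova [1] improved the ratios to 3 for all graphs, $5/2$ for 4-connected planar graphs, 2 for bin covering, and 4 for rectangles. To my knowledge, these upper and lower bounds are the best previously known.

**Theorem 1.** Min-Max Graph Partition has a deterministic polynomial-time $17/6$-approximation algorithm on arbitrary graphs, with weights given in binary.

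This improves the ratio 3 even for 3-connected planar graphs.

**Theorem 2.** Fix $0<\varepsilon<1$. It is NP-hard to distinguish $\mathrm{OPT}=k$ from

- (a) $\mathrm{OPT}>2k$, for planar graphs with binary weights;
- (b) $\mathrm{OPT}>(2-\varepsilon)k$, for rectangular generalization with unary multiplicities;
- (c) $\mathrm{OPT}>(2-\varepsilon)k$, for Min-Max Bin Covering with unary input.

By (a), the ratio 2 that is attainable for bin covering is unattainable for planar graphs unless P = NP. By (c), the approximation threshold for unary bin covering is exactly 2. We do not improve the upper bounds of [1] for 4-connected planar graphs or for rectangles.

Our method also applies to **Min-Max Balanced Connected Partition**. Here a connected weighted graph must be partitioned into a given number $q$ of connected parts, minimizing the heaviest part. When $q$ is part of the input, the best known ratio is 3, due to Casel, Friedrich, Issac, Niklanovits and Zeif [2].

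**Theorem 3.** Min-Max Balanced Connected Partition has a deterministic polynomial-time $5/2$-approximation algorithm.

**Approach.** The algorithms of [1, 2] separate components of weight below $k$ by a set of vertices, and then schedule these components on those vertices. They lose a factor of 3 on a triangle of sets of weight just below $k$, which can be neither split nor separated in this way.

We let such triangles grow into factor-critical *clusters*, as in Edmonds' matching algorithm [4]. For each cluster we either find a good partition or prove that an optimal solution moves substantial weight out of it. Clusters of the second kind can then be scheduled using the rounding of Lenstra, Shmoys and Tardos [8].

## 2. Clusters

The components of $G$ can be treated separately. In Sections 2–5 we assume that $G$ is connected, scale the weights so that $k=1$, and assume $w(V)\ge1$. Let $n=|V|$.

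A vertex set is **light** if its weight is less than 1, and **heavy** otherwise. Two disjoint sets are *adjacent* if an edge joins them. A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching. Such a graph is connected and has odd order. If it has more than one vertex, its minimum degree is at least 2.

A **cluster** is a vertex set $K$ with a partition into connected light **pieces** such that

- the adjacency graph of the pieces is factor-critical, and
- if there is more than one piece, every piece has weight greater than $1/2$.

A cluster is **large** if all its pieces have weight greater than $1/2$. Otherwise it is **small**, and is a single piece of weight at most $1/2$.

A cluster with $2r+1$ pieces has **rank** $r(K)=r$. After removing any one piece, a perfect matching partitions the rest into $r$ **pairs**. Each pair is connected and has weight in $(1,2)$.

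We build clusters in two ways.

**Gluing.** Let $C$ be connected and light. Let $K_1,\dots,K_s$, with $s\ge0$, be disjoint clusters such that each $C\cap K_i$ is a piece of $K_i$. Then $C$ and the remaining pieces of the $K_i$ form a cluster $\widehat C$ of rank $\sum_i r(K_i)$. It is large exactly when $w(C)>1/2$.

Indeed, identifying factor-critical graphs at one vertex gives a factor-critical graph. Also, if some $K_i$ has several pieces, then $w(C)>1/2$.

**Odd cycles.** Suppose $2t+1\ge3$ disjoint large clusters are arranged cyclically, with consecutive ones adjacent. Then their pieces together form a large cluster whose rank is $t$ plus the sum of their ranks.

To see this, delete a piece from one cluster and join the other $2t$ clusters in consecutive couples, using one edge per couple. Every cluster has now lost exactly one piece, so the matching can be completed inside each cluster.

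**Lemma 4.** Given a connected weighted graph $S$ of weight at least 2, one can find in polynomial time one of the following:

1. a partition into two connected heavy sets;
2. a vertex $z$ such that every component of $S-z$ is light;
3. a partition into three pairwise adjacent connected light sets.

*Proof.* Take a spanning tree. If some tree edge has two heavy sides, we have (1). Otherwise orient each edge toward its unique heavy side, and let $z$ be a sink. The components of the tree minus $z$ are light and adjacent to $z$.

Repeatedly unite two of these sets if they are adjacent in $S$ and their union is light. If no two of the final sets are adjacent, we have (2). Otherwise two adjacent sets $A,B$ have a heavy union. The set $C=S\setminus(A\cup B)$ is connected and adjacent to both. We have (1) if $C$ is heavy and (3) if it is light. ∎

## 3. The decomposition

**Theorem 5.** In polynomial time one can partition $V$ into a set $X$ of *heads*, a family $\mathcal K$ of clusters, and a family $\mathcal R$ of connected sets, with the following properties.

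1. Every member of $\mathcal R$ has weight in $[1,5/2]$.
2. Every member of $\mathcal K$ is a component of $G-X$.
3. Either $X=\emptyset$ and $\mathcal K=\{V\}$, or each cluster in $\mathcal K$ assigns one of its pieces to a head adjacent to that piece, so that every head together with its assigned pieces is heavy.

The balanced crown decomposition of [2] has light components in place of clusters, and 3 in place of $5/2$. The rest of this section proves Theorem 5.

### 3.1 States and invariants

We maintain a partition of $V$ into **hosts** (connected heavy sets), **heads** (single vertices), and clusters. Hosts and heads are called **bases**.

At most one cluster is **floating**. Every other cluster is **attached** to a base through a **designated piece** adjacent to that base. The **territory** $S(b)$ of a base $b$ consists of $b$ and the designated pieces of its attached clusters. Its weight is the **load** of $b$.

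A base is **safe** if it is a host or has load at least 2. The territory of a safe base remains connected and heavy after one designated piece is removed.

Form a digraph with an arc from each head to every adjacent large cluster, and an arc from each attached large cluster to its base. An **escape path** is a directed path, possibly of length zero, that ends at a safe base or at the floating cluster. We maintain two invariants:

- **(I1)** Every head has load greater than $3/2$.
- **(I2)** Every base has an escape path.

The algorithm works in phases. During a phase, the quantity
$$\Phi=\#\text{bases}+\sum_{K}r(K)$$
is constant. A phase starts with hosts only, and the first phase starts with the single host $V$.

If we find $\Phi+1$ disjoint connected heavy sets, we **augment**: we extend them to a connected partition of $V$ and start a new phase with the parts as hosts. Hence there are at most $n$ phases.

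### 3.2 Operations

**Attach.** Attach the floating cluster $F$ to an adjacent base $b$, through any piece adjacent to $b$.

No load decreases. If $F$ is large, then $b$ is now safe by (I1), so escape paths ending at $F$ extend to $b$.

**Detach.** Suppose no cluster floats and a head $h$ has load greater than $5/2$. Make one of its clusters $F$ floating.

The load of $h$ stays above $3/2$. If $F$ is small, $h$ stays safe. If $F$ is large, escape paths through $F$ can stop there, and those ending at $h$ extend to $F$.

**Break.** Suppose no cluster floats and a host $b$ has load greater than $5/2$. Contract each designated piece in $S(b)$ to a vertex of the same weight, and apply Lemma 4 to the resulting graph.

1. In outcome (1), the two sets, the other territories, and the pairs of all clusters are $\Phi+1$ disjoint connected heavy sets. Augment.
2. In outcome (2), $z$ belongs to the host. Otherwise the host, which is connected and heavy, would lie in a light component. Replace the host by the head $z$. For each component $C$ of $S(b)-z$, attach $\widehat C$ to $z$ through $C$. The head $z$ is safe.
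3. In outcome (3), each of the three sets has weight greater than $5/2-2=1/2$. Gluing gives three large clusters that form an odd cycle. Replace the host and its clusters by the resulting cluster, which floats. One base disappears and the total rank increases by one.

In cases 2 and 3, every large cluster formerly attached to $b$ now lies in a large cluster that floats or is attached to a safe base. Thus (I2) is preserved, as are (I1) and $\Phi$.

**Merge.** Suppose a piece $A$ of the floating cluster $F$ is adjacent to a piece $A'$ of a cluster $K_0$ attached to a base $b_1$.

*Case 1: $A\cup A'$ is light.* Glue $F$ and $K_0$ along $A\cup A'$. Attach the result to $b_1$ through the piece containing the old designated piece of $K_0$. No load decreases.

If $F$ is small, no escape path used it. If $F$ is large, then $w(A')<1/2$, so $K_0=A'$. The load of $b_1$ then increases by $w(A)>1/2$, so $b_1$ is safe and paths that ended at $F$ extend to $b_1$. The invariants and $\Phi$ are preserved.

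*Case 2: $A\cup A'$ is heavy.* Take a simple escape path from $b_1$. It has the form
$$b_1\to K_1\to b_2\to\cdots\to K_{t-1}\to b_t$$
and either ends at a safe base $b_t$ or continues by one more arc to $K_t=F$. For $1\le i\le t$, the cluster $K_{i-1}$ is attached to $b_i$.

Let $Q_i$ be $S(b_i)$ without the designated piece of $K_{i-1}$. Each $Q_i$ is connected. Moreover $w(Q_i)>1/2$, by (I1) or because $b_i$ is a host.

Suppose first that some $Q_j$ is heavy. Take the following disjoint connected heavy sets:

- $A\cup A'$;
- for each $i<j$, the set $Q_i$ together with a piece of $K_i$ adjacent to $b_i$;
- $Q_j$;
- the territories of all bases other than $b_1,\dots,b_j$.

These sets outnumber the bases by one, and they use exactly one piece of every cluster. Adding the pairs left in the clusters gives $\Phi+1$ sets, so we augment.

Now suppose all $Q_i$ are light. Then no $b_i$ is safe, so all of them are heads and the path ends at $K_t=F$. The designated piece of $K_0$ has weight greater than $3/2-1$, so $K_0$ is large. Therefore
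$$K_0,\ \widehat Q_1,\ K_1,\ \dots,\ \widehat Q_t,\ K_t$$
is an odd cycle of large clusters. Replace it by the resulting cluster, which floats.

This removes $t$ bases and increases the total rank by $t$. Surviving loads do not change. If the escape path of a surviving base met the absorbed heads or clusters, it first met them at a cluster. It can therefore end at the new floating cluster. The invariants and $\Phi$ are preserved.

### 3.3 The algorithm

Call a cluster **open** if it is adjacent to a host or to another cluster.

When no cluster floats, form a second digraph on the heads. It has an arc $h\to h'$ if some cluster attached to $h$ is adjacent to $h'$. Let $d(h)$ be the distance from $h$ to a head with an open attached cluster, with $d(h)=\infty$ if none is reachable.

Repeatedly apply the first applicable rule.

1. Suppose a cluster $F$ floats. If $F=V$, stop. If $F$ is adjacent to another cluster, Merge. Otherwise Attach it, to a host if possible.
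2. If a host has load greater than $5/2$, Break it.
3. If a head $h$ has load greater than $5/2$ and $d(h)=0$, Detach an open cluster from it.
4. If a head $h$ has load greater than $5/2$ and $0<d(h)<\infty$, choose a cluster attached to $h$ and adjacent to a head $h'$ with $d(h')=d(h)-1$. Detach it and Attach it to $h'$. Call this a *push*.
5. Otherwise stop.

**Output.** If we stop in rule 1, output $\mathcal K=\{V\}$ with $X$ and $\mathcal R$ empty.

If we stop in rule 5, let $X=\{h:d(h)=\infty\}$, and let $\mathcal K$ consist of the clusters attached to $X$. These clusters are not open, and every head adjacent to one of them lies in $X$. So they are components of $G-X$.

Every base outside $X$ has load in $[1,5/2]$. Put its territory and the pairs of its clusters into $\mathcal R$. Property 3 follows from (I1).

**Running time.** Within a phase, the triple
$$(\#\text{hosts},\ \#\text{clusters},\ \#\text{clusters not attached to hosts})$$
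never increases lexicographically. Break and Merge decrease it unless they end the phase. Rule 3 is followed at once by a Merge or an attachment to a host, and the latter also decreases it. An attachment in rule 1 directly follows a Break, a Merge, or rule 3. Thus a phase has $O(n^3)$ steps other than pushes.

We bound each run of consecutive pushes by the usual distance-label argument [7]. During the run, the clusters are fixed and no open cluster moves.

When $K$ is pushed from $h$ to $h'$, every head $g$ adjacent to $K$ satisfies $d(g)\ge d(h)-1=d(h')$. The new arcs therefore shorten no distance. So $d$ never decreases, and neither does
$$\mu(K)=\min\{d(g): g\text{ is a head adjacent to }K\}.$$
The cluster $K$ leaves a head $h$ only when $d(h)=\mu(K)+1<\infty$, and enters $h$ only when $d(h)=\mu(K)$. Hence $\mu(K)$ increases between any two departures of $K$ from $h$. The run therefore has $O(n^3)$ pushes. This proves Theorem 5. ∎

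## 4. Cores of clusters

Fix $T\ge1$ and put $U=17T/6$. A partition of a vertex set is **good** if every part is connected and has weight in $[1,U]$.

**Lemma 6.** Let $P$ be connected, and let $S_1,S_2$ be disjoint sets outside $P$, both adjacent to $P$. In polynomial time one can partition $P$ into connected sets $L_1,\dots,L_m$ such that, for every $i$:

- at most one vertex of $L_i$ has a neighbor in $(P\cup S_1\cup S_2)\setminus L_i$;
- every component of $L_1\cup\dots\cup L_i$ is adjacent to $S_1$;
- every component of $L_i\cup\dots\cup L_m$ is adjacent to $S_2$.

*Proof.* In $G[P\cup S_1\cup S_2]$, identify each $S_j$ to a vertex $s_j$ and add the edge $s_1s_2$. The block $D$ containing this edge is 2-connected and meets $P$.

Each component outside $D$ has exactly one neighbor in $D$. That neighbor lies in $P$, because $P$ is connected. Group each vertex of $D\cap P$ with the components adjacent to it.

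Order these groups by an $st$-numbering of $D$ [5]. This is an ordering that starts with $s_1$, ends with $s_2$, and gives every other vertex both an earlier and a later neighbor. The three properties follow. ∎

A **core** of a piece $P$ of a cluster $K$ is a connected set $L\subseteq P$ with a **center** $z\in L$ such that

- $w(L)>2T/3$;
- no vertex of $L\setminus\{z\}$ has a neighbor in $K\setminus L$;
- $K\setminus L$ has a good partition.

**Lemma 7.** Let $P$ be a piece of a cluster $K$ of positive rank. In polynomial time one can find either a good partition of $K$, or a core $L$ of $P$ together with a good partition of $K\setminus L$.

*Proof.* Partition $K\setminus P$ into pairs. Each pair can receive additional weight
$$\theta=U-2\ge 5T/6$$
without exceeding $U$.

*Case 1: $P$ is adjacent to at least two pairs.* Let $S_1$ be one of them, and let $S_2$ be the union of all the other pairs. If $w(P)\le\theta$, adding $P$ to $S_1$ gives a good partition.

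Otherwise apply Lemma 6, and take the first $i$ with $w(L_1\cup\dots\cup L_i)>\theta$. Put $L=L_i$, and let $A$ and $B$ be the unions of the earlier and the later sets. Then $w(A)\le\theta$ and $w(B)<1-\theta<\theta$.

Add $A$ to $S_1$. If $w(L\cup B)\le\theta$, add each component of $L\cup B$ to an adjacent pair in $S_2$. This gives a good partition of $K$.

Otherwise distribute only $B$ in this way, which gives a good partition of $K\setminus L$. Now
$$w(L)=w(A\cup L)+w(L\cup B)-w(P)>2\theta-1\ge 2T/3,$$
so $L$ is a core.

*Case 2: $P$ is adjacent to exactly one pair, with pieces $Q$ and $R$.* The graph of pieces has minimum degree at least 2, so $P$ is adjacent to both $Q$ and $R$. If $w(P\cup Q\cup R)\le U$, add $P$ to this pair.

Otherwise $P\cup Q$ is heavy. Apply Lemma 6 with $S_1=Q$ and $S_2=R$. Take the first $i$ for which $Q\cup L_1\cup\dots\cup L_i$ is heavy, and define $A,L,B$ as before.

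If $B\cup R$ is heavy, replace the pair by $Q\cup A\cup L$ and $B\cup R$. Both are connected with weight in $[1,2)$, so we have a good partition of $K$.

Otherwise $Q\cup A$ and $B\cup R$ are both light. Their union is connected and has weight in $(1,2)$, so $K\setminus L$ has a good partition. Also $w(L)>U-2>2T/3$. All neighbors of $P$ in $K\setminus P$ lie in $Q\cup R$, so $L$ is a core. ∎

## 5. Proof of Theorem 1

Compute the decomposition of Theorem 5.

### 5.1 Three tools

An **option** for a cluster $K\in\mathcal K$ either leaves $K$ **alone**, or gives a connected light subset of $K$ to a head adjacent to that subset. Given an option for each cluster, the load of a head is its own weight plus the weight it receives. Outside the case $\mathcal K=\{V\}$, Theorem 5 supplies *original* options under which all loads are at least 1.

**Lemma 8 (switching).** Suppose some *target* options give all heads load at most $W$, where $W\ge2$. In polynomial time one can choose the original or the target option for each cluster so that all loads lie in $[1,W]$.

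*Proof.* If there are no heads, use the targets. Otherwise start with the original options. If a head has load above $W$, some cluster contributing to it is not using its target option. Switch that cluster. The load of this head drops by less than 1, and no other load drops. Each cluster switches at most once. ∎

We use linear systems of the following form, with coefficients $x_{Kh}\ge0$:
$$\xi_{K0}+\sum_h\xi_{Kh}=1\quad\text{for each }K,\qquad
w(h)+\sum_Kx_{Kh}\xi_{Kh}\le T\quad\text{for each }h\in X,\qquad \xi\ge0. \tag{$*$}$$
Here $K$ ranges over a subfamily of $\mathcal K$, and $\xi_{Kh}$ exists only when $h$ is adjacent to $K$. The variables $\xi_{K0}$, which represent staying alone, may be omitted. A cluster is **split** if at least two of its variables are positive.

**Lemma 9 (rounding, after [8]).** At a vertex of $(*)$, the split clusters can be matched to distinct adjacent heads.

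*Proof.* At a vertex, the columns of the positive variables are linearly independent. A set $\mathcal F$ of split clusters has at least $2|\mathcal F|$ such columns. They are supported on the rows of $\mathcal F$ and of its set $N(\mathcal F)$ of adjacent heads. Hence $|N(\mathcal F)|\ge|\mathcal F|$, and Hall's theorem applies. ∎

The third tool turns a partition into a solution of $(*)$. Let $\mathcal O$ be a partition of $V$ into connected sets of weight at most $T$. Call a vertex $v\notin X$ **served** if its part contains a head. For such a vertex, fix a path inside its part from $v$ to $X$, and let $\varphi(v)$ be the first head on it. Then
$$w(h)+w(\varphi^{-1}(h))\le T\qquad(h\in X).$$
Each $K\in\mathcal K$ is a component of $G-X$. So a vertex $v\in K$ either lies in a part contained in $K$, or is served, in which case $\varphi(v)$ is adjacent to $K$.

A **witness** for $K$ is a set $Z_K\subseteq K$ of served vertices such that $w(Z_K)>0$ and
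$$x_{K\varphi(v)}\le w(Z_K)\qquad\text{for all }v\in Z_K.$$
Given a witness, set
$$\xi_{Kh}=\frac{w(Z_K\cap\varphi^{-1}(h))}{w(Z_K)}.$$
These values sum to 1, and $x_{Kh}\xi_{Kh}\le w(K\cap\varphi^{-1}(h))$. Thus all clusters with witnesses can be fractionally assigned at once, within the head constraints of $(*)$.

### 5.2 The procedure for a given $T$

Let $T\ge\max(1,\max_v w(v))$. Apply Lemma 7 to every piece of every cluster of positive rank. Call such a cluster **settled** if this finds a good partition of it, and **rigid** otherwise. Every piece $P$ of a rigid cluster has a core $L_P$ with center $z_P$.

The **exports** of a rigid cluster are its pieces and their cores. Each export is connected and light, has weight greater than $2T/3$, and leaves a remainder with a known good partition. The only export of a rank-zero cluster is the cluster itself.

For a rigid or rank-zero cluster $K$ and an adjacent head $h$, let $y_{Kh}<1$ be the least weight of an export adjacent to $h$. Put
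$$x_{Kh}=\begin{cases}y_{Kh}&\text{if }r(K)=0,\\ y_{Kh}-T/3&\text{if }K\text{ is rigid.}\end{cases}$$
In the second case $x_{Kh}>T/3$. Form $(*)$ for the rigid and rank-zero clusters, omitting the variables $\xi_{K0}$.

**Lemma 10.** If $T\ge\mathrm{OPT}$, this system is feasible.

*Proof.* Let $\mathcal O$ be an optimal partition. Its parts have weight in $[1,T]$.

A rank-zero cluster is light, so all its vertices are served. If its weight is positive, it is its own witness. Otherwise assign it to any adjacent head, which adds no load.

Now let $K$ be rigid. Call a part of $\mathcal O$ *internal* if it is contained in $K$. We use two facts.

- An internal part that meets $L_P$ contains $z_P$. It is connected and heavy, so it must leave the light set $L_P$, and inside $K$ it can do so only through $z_P$.
- There are fewer internal parts than pieces, because internal parts are heavy and pieces are light.

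By the second fact, one of the following cases occurs.

*Some center $z_P$ lies in no internal part.* Then all of $L_P$ is served. For every head $h$ adjacent to $K$,
$$x_{Kh}<1-T/3\le 2T/3<w(L_P).$$
So $L_P$ is a witness.

*Two centers $z_P,z_{P'}$ lie in the same internal part $O$.* Put $Z=(L_P\cup L_{P'})\setminus O$. By the first fact, all of $Z$ is served. Moreover,
$$w(Z)\ge w(L_P)+w(L_{P'})-T>\max\{w(L_P),w(L_{P'})\}-T/3>0.$$
Let $v\in Z\cap L_P$. The path from $v$ to $\varphi(v)$ avoids $O$, and hence avoids $z_P$. It therefore stays in $L_P$ until it reaches $\varphi(v)$. So the export $L_P$ is adjacent to $\varphi(v)$, and
$$x_{K\varphi(v)}\le w(L_P)-T/3<w(Z).$$
The same argument applies to $P'$, so $Z$ is a witness. ∎

If the system is infeasible, the procedure fails. Otherwise compute a vertex and define target options as follows.

- Settled clusters stay alone.
- An unsplit cluster goes to the head with $\xi_{Kh}=1$.
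- Split clusters go to distinct heads, by Lemma 9.

A cluster going to $h$ gives its lightest export adjacent to $h$.

Fix a head $h$. Its weight plus the values $x_{Kh}$ of its unsplit clusters is at most $T$. Hence at most two of these clusters are rigid, and each rigid one contributes $T/3$ more than its value $x_{Kh}$. At most one split cluster goes to $h$, and it contributes less than 1. The target load is therefore at most
$$T+2T/3+1\le 8T/3\le U.$$

Apply Lemma 8 with $W=U$. Output the members of $\mathcal R$, each head together with the sets it receives, and the good partitions of what remains of the clusters. This is a good partition of $V$. The case $\mathcal K=\{V\}$ is included, since there the system is feasible only if $V$ is settled.

### 5.3 Choosing $T$

In the original units, OPT is an integer between $\max(k,\max_v w(v))$ and $w(V)$. By Lemma 10, the procedure succeeds for every $T\ge\mathrm{OPT}$.

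Binary search finds a successful integer $T$ such that either $T$ is the lower endpoint or the procedure fails at $T-1$. In both cases $T\le\mathrm{OPT}$. The output has cost at most $17T/6\le\frac{17}{6}\mathrm{OPT}$. ∎

## 6. Proof of Theorem 3

It suffices to find at most $q$ parts, since connected parts can be split further. Assume $w(V)>0$. As in Section 5.3, we use binary search over integers $T\in[\max_v w(v),w(V)]$. Scale so that $T=1$, and apply Theorem 5.

First, every cluster $K$ of rank $r\ge1$ can be partitioned into at most $w(K)$ connected sets of weight at most $5/2$. To see this, take a piece $P$, partition the rest into pairs, and choose a pair adjacent to $P$. If their union has weight at most $5/2$, unite them, which gives $r$ heavy sets. Otherwise keep all $r+1$ sets, noting that $w(K)>5/2+(r-1)>r+1$. The target option of each such cluster is to stay alone.

Form $(*)$ for the rank-zero clusters, with $x_{Kh}=w(K)$ and with the variables $\xi_{K0}$. Find a vertex minimizing
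$$\sum_K(1-w(K))\,\xi_{K0}.$$
The procedure fails if the minimum exceeds $q-w(V)$.

We claim that it does not fail if there is a partition $\mathcal O$ into $q$ connected sets of weight at most 1. Let $\mathcal N$ be the set of rank-zero clusters that contain a whole part of $\mathcal O$, and set $\xi_{K0}=1$ for them. Every other rank-zero cluster is entirely served, so it is its own witness or has weight zero. This gives a solution of value
$$\sum_{K\in\mathcal N}(1-w(K))\le\sum_{O\in\mathcal O}(1-w(O))=q-w(V),$$
as claimed.

On success, unsplit clusters follow the vertex, and split clusters go to distinct heads by Lemma 9. All target loads are at most 2. Apply Lemma 8 with $W=5/2$, and assemble the partition as before. Every part has weight at most $5/2$.

All parts outside the clusters left alone are heavy. A positive-rank cluster left alone uses at most $w(K)$ parts. A rank-zero cluster left alone has $\xi_{K0}=1$ and uses $1=w(K)+(1-w(K))$ part. The number of parts is therefore at most $w(V)+(q-w(V))=q$. ∎

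## 7. Proof of Theorem 2

### (a) Planar graphs

We reduce from Partition [6]: given positive integers $c_1,\dots,c_p$ with even sum $2S$, does some subset sum to $S$? Put
$$M=4S+2,\qquad k=(p+1)M+2S,\qquad N=2p+3.$$

A *gadget* has vertices $\lambda,\rho,v_0,\dots,v_{2p}$, and vertices $l_i,r_i,u_i$ for $1\le i\le2p$. Join both $l_i$ and $r_i$ to each of $v_{i-1},v_i,u_i$. Join $\lambda$ to every $l_i$, and $\rho$ to every $r_i$. The weights are

- $w(u_i)=M+2c_i$ for $i\le p$, and $w(u_i)=M$ for $i>p$;
- $w(\lambda)=w(\rho)=M$ and $w(v_{2p})=1$;
- zero on all other vertices.

The gadget has weight $2k+1$. Call $\lambda$, $\rho$ and the $u_i$ *big*. Since $4S<M$, a set of big vertices of one gadget with weight exactly $k$ yields a solution of the Partition instance.

Take $N$ gadgets and a vertex $z$ of weight $k-N$ adjacent to every copy of $v_0$. This graph is planar. Each gadget is a vertical chain of diamonds, with $u_i$ inside the $i$th diamond, $\lambda$ on the left, $\rho$ on the right, and $v_0$ on the outer face.

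Suppose the Partition instance has a solution. Extend it by indices greater than $p$ to a set $I$ of exactly $p$ indices. In each gadget take the parts
$$\{\lambda\}\cup\{l_i,u_i:i\in I\}\qquad\text{and}\qquad\{\rho\}\cup\{r_i,u_i:i\notin I\}.$$
The rest of the gadget is a path from $v_0$ to $v_{2p}$, which we put in the part of $z$. Every part has weight $k$.

Conversely, suppose a feasible partition has cost at most $2k$, and let $Z$ be the part containing $z$. Since $NM>2k$, some gadget $D$ has no big vertex in $Z$. The set $D\setminus Z$ is a union of parts and has weight $2k$ or $2k+1$. It is not a single part:

- If $v_{2p}\notin Z$, its weight exceeds $2k$.
- If $v_{2p}\in Z$, then $Z$ contains every $v_i$ and at least one of $l_i,r_i$ for each $i$. This separates $\lambda$ from $\rho$.

So $D\setminus Z$ consists of exactly two parts. One of them avoids $v_{2p}$, and thus has even weight in $[k,k+1]$. Since $k$ is even, its big vertices have weight exactly $k$, and the Partition instance has a solution.

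### (b) Rectangles

In *Shikaku*, some cells of a rectangular grid contain positive integer clues. The question is whether the grid can be partitioned into rectangles, each containing exactly one clue, equal to its area. This problem is NP-complete [9].

Let the grid have $A$ cells and clues $a_1,\dots,a_q$. We may assume $\sum_j a_j=A$. Put $k=\lceil2A/\varepsilon\rceil$. Place one point at the center of each cell, and $k-a_j$ further copies at the cell of clue $j$. There are $qk$ points in total, a polynomial number.

A Shikaku solution gives rectangles with exactly $k$ points each.

Conversely, take a feasible partition of cost at most $(2-\varepsilon)k\le2(k-A)$. Each clue location holds more than $k-A$ points, so no rectangle contains two of them. There are thus at least $q$ rectangles, each with at least $k$ points. Hence there are exactly $q$, each with one clue and exactly $k$ points.

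The cell centers in the rectangle of clue $j$ form a rectangular subgrid with $k-(k-a_j)=a_j$ cells. These subgrids solve the Shikaku instance.

### (c) Unary bin covering

We reduce from 3-Partition, which is strongly NP-complete [6]. Given $3m$ integers in $(B/4,B/2)$ with sum $mB$, it asks for a partition into $m$ sets of sum $B$. Put $k=\lceil3B/\varepsilon\rceil$ and add $m$ items of size $k-B$.

A solution of the 3-Partition instance gives $m$ bins of size exactly $k$.

Conversely, a feasible packing of cost at most $(2-\varepsilon)k<2(k-B)$ puts the new items in distinct bins. The total size is $mk$, so there are exactly $m$ bins, each of size $k$. The original items in each bin therefore sum to $B$. ∎
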